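\documentclass[12pt]{iopart}
\usepackage{times}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ad}{a^{\dagger}}
\newcommand{\finis}{\hfill$\Box$\medskip}
\begin{document}

\title{Combinatorics of Boson Normal Ordering: When is the Dobi\'{n}ski Measure Unique?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalised Bell numbers of boson normal ordering are moments of positive measures on the half-axis. We decide exactly when they determine the measure, for every boson monomial, with its factors in any order and in any number of modes. For $(a^{\dagger})^{r}a^{s}$ with $r\geq s$ the measure is unique if and only if $s\leq 2$ or $r=s$. For a non-negative polynomial in number operators with rational coefficients, it is unique if and only if the polynomial is at most quadratic or depends on a single linear form. Thus the cube of a Poisson variable is determined by its moments, whereas the product of three independent copies, which has smaller moments, is not. We also prove that all Hankel minors of the Bell polynomials of a one-mode monomial have non-negative coefficients.
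\end{abstract}

Let $a$ and $\ad$ be boson operators, $[a,\ad]=1$, which we let act as $d/dx$ and $x$ whenever this is convenient. Moving every $a$ to the right in a power of the number operator produces the {\em Stirling numbers of the second kind} \cite{kat}:
\begin{equation}
(\ad a)^{n}=\sum_{k=0}^{n}S(n,k)(\ad)^{k}a^{k}.
\label{stir}
\end{equation}
Their row sums, the {\em Bell numbers}, obey the Dobi\'{n}ski formula \cite{com}
\begin{equation}
B(n)=\sum_{k=0}^{n}S(n,k)=\frac{1}{e}\sum_{k=0}^{\infty}\frac{k^{n}}{k!},
\label{dob}
\end{equation}
and so are the moments of a Dirac comb, the Poisson distribution. Since $\sum_n B(n)\lambda^{n}/n!$ converges, no other positive measure on $[0,\infty)$ has these moments. A moment sequence with this property is called {\em determinate}, and otherwise {\em indeterminate}.

Penson and Solomon \cite{ps} extended Eqs.(\ref{stir}) and (\ref{dob}) to $[(\ad)^{r}a^{s}]^{n}$, and found that the resulting numbers $B_{r,s}(n)$ are again moments of a positive measure. Details appear in \cite{ps2,bps}, and \cite{ps2} deduces the positivity of two families of Hankel determinants. Dobi\'{n}ski formulas have since been given for arbitrary strings of $a$ and $\ad$ \cite{men}, for powers of Bell numbers \cite{logn} and for extensions of the Kerr Hamiltonian \cite{bhps}. Uniqueness has been decided for model sequences such as $(2rn)!$ and $[(rn)!]^{2}$ \cite{nonu}, and for powers and products of gamma variables \cite{ls,ls2}. To our knowledge it has not been decided for the family $B_{r,s}(n)$ or its many-mode analogues. The obstacle lies in the discrete measures: from degree three onwards Carleman's test for uniqueness fails, and Krein's test for non-uniqueness requires a density.

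This note settles three questions:
\begin{enumerate}
\item For which boson monomials, in any order and in any number of modes, are the generalised Bell numbers determinate?
\item What is the answer when the monomial is replaced by a non-negative rational polynomial in the number operators?
\item For one mode, does the positivity of the Hankel determinants hold coefficient by coefficient in the intensity $|z|^{2}$ of the coherent state?
\end{enumerate}

To define the numbers, let $w$ be a product, in any order, of $r$ factors $\ad$ and $s$ factors $a$. Passing to the adjoint if necessary, we take $d=r-s\geq 0$, and we call $w$ {\em balanced} if $d=0$. Following \cite{ps,men}, put
\begin{equation}
\fl w^{n}=(\ad)^{nd}\sum_{k=0}^{ns}S_{w}(n,k)(\ad)^{k}a^{k},\qquad B_{w}(n,t)=\sum_{k=0}^{ns}S_{w}(n,k)\,t^{k}.
\label{def}
\end{equation}
In the coherent state $|z\rangle$ one has $\langle z|w^{n}|z\rangle=(z^{*})^{nd}B_{w}(n,|z|^{2})$. For $w=(\ad)^{r}a^{s}$ and $t=1$ we recover $B_{r,s}(n)$.

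A monomial in $m$ commuting modes factorises as $w=w_{1}\cdots w_{m}$, with one factor for each mode. Treating each factor as above gives parameters $s_{\nu}$ and $d_{\nu}\geq0$, and we set
\begin{equation}
B_{w}(n,{\bf t})=\prod_{\nu=1}^{m}B_{w_{\nu}}(n,t_{\nu}),\qquad \sigma=s_{1}+\cdots+s_{m}.
\label{multi}
\end{equation}
At ${\bf t}=(1,\ldots,1)$ this is the sum of the coefficients in the normal form of $w^{n}$. A mode with $s_{\nu}=0$ contributes the factor $1$, so we discard such modes and assume that all $s_{\nu}\geq1$. The answer to (i) is our main result.

\begin{theorem}
Let $t_{1},\ldots,t_{m}>0$. The numbers $B_{w}(n,{\bf t})$, $n=0,1,\ldots$, are the moments of a probability measure on $[0,\infty)$. They are determinate if and only if either $\sigma\leq2$, or $m=1$ and $w$ is balanced. In particular, for $r\geq s\geq 1$, the sequence $B_{r,s}(n)$ is determinate if and only if $s\leq2$ or $r=s$.
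\end{theorem}

For (ii), let $N_{\nu}=\ad_{\nu}a_{\nu}$ and $t_{\nu}=|z_{\nu}|^{2}$. Let $K_{1},\ldots,K_{m}$ be independent Poisson variables with means $t_{1},\ldots,t_m$. Expanding the coherent state in number states gives, for any polynomial $P$, the Dobi\'{n}ski formula
\begin{equation}
\fl B_{P}(n,{\bf t})\equiv\langle{\bf z}|P(N_{1},\ldots,N_{m})^{n}|{\bf z}\rangle
=\sum_{{\bf k}\in\mathbb{N}^{m}}P({\bf k})^{n}\prod_{\nu=1}^{m}\frac{e^{-t_{\nu}}t_{\nu}^{k_{\nu}}}{k_{\nu}!}
=\Ex\,P({\bf K})^{n},
\label{poly}
\end{equation}
where $\mathbb{N}=\{0,1,\ldots\}$ and $\Ex$ denotes expectation.

\begin{theorem}
Let $P$ have rational coefficients and be non-negative on $\mathbb{N}^{m}$, and let $t_{1},\ldots,t_{m}>0$. The sequence $B_{P}(n,{\bf t})$ is determinate if and only if either $\deg P\leq2$, or $P({\bf k})=f(\ell({\bf k}))$ for a polynomial $f$ in one variable and a linear form $\ell$ with integer coefficients. In all other cases infinitely many positive Dirac combs with support $P(\mathbb{N}^{m})$ have these moments.
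\end{theorem}

The answer to (iii) is affirmative, and for all minors.

\begin{theorem}
For every one-mode monomial $w$, every minor of the Hankel matrix $[B_{w}(i+j,t)]_{i,j\geq0}$ is a polynomial in $t$ with non-negative integer coefficients.
\end{theorem}

We first construct the measure, then treat the determinate cases, then the indeterminate ones, and prove Theorem 3 last. In the setting of Theorem 2 we write $\sigma=\deg P$ and ignore the trivial case of constant $P$. The letter $C$ denotes positive constants, not always the same, which depend only on the fixed data.

\medskip
{\em The measure.} Consider one mode. For the $j$-th factor $a$ of $w$, let $c_{j}$ be the number of factors $\ad$ to its right minus the number of factors $a$ to its right. Then
\begin{equation}
w\,x^{k}=p(k)\,x^{k+d},\qquad p(k)=\prod_{j=1}^{s}(k+c_{j}).
\label{p}
\end{equation}
For $k\in\mathbb{N}$, either $p(k)=0$ or all the $k+c_{j}$ are positive. Indeed, the exponent of $x$ starts at $k$ and changes by $\pm1$ at each step, so it can become negative only if some $a$ acts on $x^{0}$. Applying Eq.(\ref{def}) to $e^{x}$ gives the known formula \cite{bps,men}
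\begin{equation}
B_{w}(n,t)=e^{-t}\sum_{k=0}^{\infty}\frac{t^{k}}{k!}\prod_{l=0}^{n-1}p(k+ld).
\label{dobw}
\end{equation}

Let $K$ be a Poisson variable with mean $t$. If $d=0$, put $X=p(K)$. If $d>0$, put $X=0$ when $p(K)=0$, and otherwise
\begin{equation}
X=d^{s}\,G_{1}\cdots G_{s}.
\label{X}
\end{equation}
Here, given $K$, the $G_{j}$ are independent gamma variables with densities $x^{\alpha_{j}-1}e^{-x}/\Gamma(\alpha_{j})$, where $\alpha_{j}=(K+c_{j})/d>0$. The conditional $n$-th moment of $d\,G_{j}$ is $\prod_{l=0}^{n-1}(K+c_{j}+ld)$, so Eq.(\ref{dobw}) reads $B_{w}(n,t)=\Ex X^{n}$. This is the Mellin convolution argument of \cite{ps2}, written for an arbitrary monomial and with the atom at the origin retained.

For several modes let $X=X_{1}\cdots X_{m}$, with independent factors of this kind. In the setting of Theorem 2 let $X=P({\bf K})$. In either case the distribution of $X$ has the required moments, and we denote it by $W$.

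\medskip
{\em Uniqueness for $\sigma\leq2$.} Carleman's criterion states that a moment sequence $\rho(n)$ on $[0,\infty)$ is determinate if $\sum_{n\geq1}\rho(n)^{-1/(2n)}=\infty$ \cite{akh,sim}. By Eq.(\ref{dobw}) and the inequality $y^{l}\leq l!\,e^{y}$ for $y\geq0$,
\[
B_{w}(n,t)\leq\Ex(K+Cn)^{sn}\leq(sn)!\,e^{Cn}\,\Ex e^{K}\leq(Cn)^{sn},\qquad n\geq1.
\]
Hence $B_{w}(n,{\bf t})\leq(Cn)^{\sigma n}$. The same bound holds for $B_{P}(n,{\bf t})$, because $P({\bf K})\leq C(1+\sum_\nu K_{\nu})^{\sigma}$. For $\sigma\leq2$ Carleman's series therefore diverges.

The criterion cannot give all the determinate cases. The single term $k=\lfloor n/\log n\rfloor$ of Eq.(\ref{dobw}) shows that $B_{r,r}(n)\geq C^{-n}(n/\log n)^{rn}$ for large $n$, so the series converges for every $r\geq3$.

\medskip
{\em Uniqueness for a single linear form.} Here we exploit the sparseness of the comb. That sparse combs can behave differently from densities with similar tails is well known in weighted approximation; see Borichev and Sodin \cite{bs}.

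We use the following classical fact \cite{akh,sim}. If a second positive measure on $\mathbb{R}$ has the moments of $W$, then the orthonormal polynomials $\pi_{n}$ of $W$ satisfy $\sum_n|\pi_{n}({\rm i})|^{2}<\infty$, where ${\rm i}=\sqrt{-1}$. By the Cauchy--Schwarz inequality, it then follows that
\begin{equation}
|Q({\rm i})|^{2}\leq C\int|Q|^{2}\,dW\qquad\mbox{for all complex polynomials }Q.
\label{riesz}
\end{equation}

Suppose that $X=f(L)$, where $f$ is a real polynomial of degree $\sigma$ and $L=\ell({\bf K})$. The variable $L$ takes integer values, and $\Ex e^{\lambda|L|}<\infty$ for every $\lambda$. Define
\begin{equation}
Q_{J}(x)=\prod_{j=-J}^{J}\frac{f(j)-x}{f(j)-{\rm i}}.
\end{equation}
Then $Q_{J}({\rm i})=1$, and $Q_{J}(f(k))=0$ for integers $|k|\leq J$. For integers $|k|>J\geq|j|$ we have $|f(j)-f(k)|\leq C|k|^{\sigma}$ and $|f(j)-{\rm i}|\geq C^{-1}\max(1,|j|)^{\sigma}$. Therefore
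\begin{equation}
|Q_{J}(f(k))|\leq C^{2J+1}|k|^{\sigma}\left(\frac{|k|^{J}}{J!}\right)^{2\sigma}\leq e^{C|k|},
\end{equation}
with constants independent of $J$ and $k$. It follows that
\[
\int|Q_{J}|^{2}\,dW\leq\Ex\left[e^{2C|L|}\,;\,|L|>J\right]\longrightarrow0\qquad(J\to\infty).
\]
So Eq.(\ref{riesz}) fails, and $W$ is unique, even among positive measures on the whole real line. A balanced one-mode monomial is the case $f=p$, $L=K$. All the determinate cases of Theorems 1 and 2 are now proved.

\medskip
{\em Non-uniqueness with an unbalanced mode.} Let $w$ be a monomial with $\sigma\geq3$ and some $d_{\nu}>0$. As in the treatment of products in \cite{ls}, we obtain a lower bound for a density by making all the factors comparable.

Fix an integer $k_{0}\geq0$ with $p_{\nu}(k_{0})>0$ for all $\nu$. Let $\mathcal{A}$ be the event that $K_{\nu}=k_{0}$ in every unbalanced mode. Given $\mathcal{A}$, we have $X=GY$, where $G$ is one of the gamma variables, with density $g$, and $Y$ is independent of $G$. Up to a constant, $Y$ is the product of the other gamma variables and of the $p_{\nu}(K_{\nu})$ of the balanced modes. Hence $W$ dominates the measure with density
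\begin{equation}
\phi(x)={\rm Prob}(\mathcal{A})\;\Ex\left[Y^{-1}g(x/Y)\,;\,Y>0\;\big|\;\mathcal{A}\right].
\end{equation}
For large $x$ put $\xi=x^{1/\sigma}$. Require each of the other gamma variables to lie in $[\xi,\xi+1]$, and each $K_{\nu}$ of a balanced mode to equal $\lfloor\xi\rfloor$. This event has conditional probability at least $e^{-C\xi\log\xi}$. On it $C^{-1}\leq Y/\xi^{\sigma-1}\leq C$, so that $Y^{-1}g(x/Y)\geq e^{-C\xi}$. Thus, for some $x_{0}>1$,
\begin{equation}
\phi(x)\geq\exp(-Cx^{1/\sigma}\log x),\qquad x\geq x_{0}.
\label{low}
\end{equation}

We now use a perturbation of Stieltjes' type \cite{sti}. With $\gamma=2/5$ and $n\in\mathbb{N}$, the integral
\[
\int_{0}^{\infty}x^{n}\exp(-e^{{\rm i}\pi\gamma}x^{\gamma})\,dx=\frac{(-1)^{n+1}}{\gamma}\,\Gamma\!\left(\frac{n+1}{\gamma}\right)
\]
is real. Take imaginary parts and translate by $x_0$. This shows that all moments of
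\begin{equation}
\omega(x)=e^{-(x-x_{0})^{\gamma}\cos\pi\gamma}\,\sin\left[(x-x_{0})^{\gamma}\sin\pi\gamma\right],\qquad x\geq x_{0},
\end{equation}
vanish, where $\omega(x)=0$ for $x<x_{0}$. Since $1/\sigma<\gamma<1/2$, Eq.(\ref{low}) gives $|\omega|\leq C\phi$. So $W+\varepsilon\,\omega(x)dx$ is a positive measure with the same moments for all small real $\varepsilon$.

\medskip
{\em Non-uniqueness for Dirac combs.} In the remaining cases $W$ is discrete, and we must perturb its atoms. Signed combs with weights $1/F'(x)$ at the zeros of an entire function $F$ are a classical tool, due to Hamburger and de Branges (see \cite{bs}). The work lies in finding a suitable set of zeros among the values of $P$. We first prove the version of the tool that we need, in which the zeros may form tight clusters.

\begin{lemma}
Let $0<x_{1}<x_{2}<\cdots$ be integers. Suppose that for some $A>0$ and $\beta>2$
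\begin{equation}
y_{j}\equiv(x_{j}/A)^{1/\beta}=j+O(j^{4/5}).
\label{reg}
\end{equation}
Put $F(\zeta)=\prod_{j\geq1}(1-\zeta/x_{j})$. Then
\begin{equation}
\lim_{j\to\infty}\frac{1}{j}\log|F'(x_{j})|=\pi\cot\frac{\pi}{\beta}>0
\label{cot}
\end{equation}
and
\begin{equation}
\sum_{j=1}^{\infty}\frac{x_{j}^{n}}{F'(x_{j})}=0,\qquad n=0,1,\ldots
\label{null}
\end{equation}
\end{lemma}

\noindent{\em Proof.} We have $\log|x_{j}F'(x_{j})|=\sum_{i\neq j}\log|1-x_{j}/x_{i}|$. If $0<|i-j|\leq j^{9/10}$ and $j$ is large, then $1/x_{i}\leq|1-x_{j}/x_{i}|\leq C$, because the $x_{i}$ are distinct integers. These terms contribute $O(j^{9/10}\log j)=o(j)$ in all.

The other terms add up to $j\int_{0}^{\infty}\psi_{j}(\tau)\,d\tau$. Here, with $i=\lceil\tau j\rceil$, we put $\psi_{j}(\tau)=\log|1-(y_{j}/y_{i})^{\beta}|$ if $|i-j|>j^{9/10}$, and $\psi_{j}(\tau)=0$ otherwise. By Eq.(\ref{reg}), $\psi_{j}(\tau)\to\log|1-\tau^{-\beta}|$ for $\tau\neq1$. For large $j$, Eq.(\ref{reg}) also gives the following bounds.
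\begin{itemize}
\item If $\tau\leq1/2$, then $3/2\leq y_{j}/y_{i}\leq C/\tau$, so $|\psi_{j}(\tau)|\leq C(1+|\log\tau|)$.
\item If $\tau\geq2$, then $y_{j}/y_{i}\leq\min(2/3,C/\tau)$, so $|\psi_{j}(\tau)|\leq C\tau^{-\beta}$.
\item If $1/2<\tau<2$ and $|i-j|>j^{9/10}$, then $|y_{i}-y_{j}|\geq|i-j|/2\geq j|\tau-1|/4$, so $|\psi_{j}(\tau)|\leq C(1+|\log|\tau-1||)$.
\end{itemize}
By dominated convergence and an integration by parts, the limit in Eq.(\ref{cot}) equals
\[
\int_{0}^{\infty}\log|1-\tau^{-\beta}|\,d\tau=\beta\;{\rm p.v.}\!\int_{0}^{\infty}\frac{d\tau}{1-\tau^{\beta}}=\pi\cot\frac{\pi}{\beta}.
\]
In particular the series in Eq.(\ref{null}) converges absolutely.

Now let $F_{J}(\zeta)=\prod_{j\leq J}(1-\zeta/x_{j})$. For $J\geq n+2$ the residues of $\zeta^{n}/F_{J}(\zeta)$ add up to zero, that is, $\sum_{j\leq J}x_{j}^{n}/F_{J}'(x_{j})=0$. For $j\leq J$ we have $|F_{J}'(x_{j})|\geq|F'(x_{j})|$, since the omitted factors lie between $0$ and $1$. Letting $J\to\infty$ gives Eq.(\ref{null}) by dominated convergence.\finis

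Let $P$ be as in Theorem 2, with $\sigma\geq3$, and suppose that it is not a polynomial in one integer linear form. Multiplying $P$ by a positive integer only rescales $W$, so we may assume that its coefficients are integers. We look for a lattice direction along which $P$ varies slowly but is not constant.

Let $P_{\sigma}$ be the homogeneous part of $P$ of degree $\sigma$. Choose a vector ${\bf v}$ of positive integers with $c=P_{\sigma}({\bf v})\neq0$. Since $P(k{\bf v})\geq0$ for all $k\in\mathbb{N}$, we have $c>0$. The integer linear form $\ell({\bf k})=\nabla P_{\sigma}({\bf v})\cdot{\bf k}$ is non-zero, because $\ell({\bf v})=\sigma c$ by Euler's identity. Its kernel is spanned by integer vectors. If the derivative of $P$ along each of these vanished identically, $P$ would be a polynomial in $\ell$. Hence there are ${\bf b},{\bf u}\in\mathbb{Z}^{m}$ with
\begin{equation}
\ell({\bf b})=0,\qquad{\bf b}\cdot\nabla P({\bf u})\neq0.
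\label{dir}
\end{equation}

Consider the integers
\begin{equation}
q(k,h)=P({\bf u}+k{\bf v}+h{\bf b}),\qquad h=0,1,\ldots,\lfloor k^{1/3}\rfloor,
\end{equation}
which we call the $k$-th {\em cluster}. For all sufficiently large integers $k$ the clusters have three properties.

First, their members are atoms of $W$ of mass at least $e^{-Ck\log k}$. This follows from Eq.(\ref{poly}), since the coordinates of ${\bf u}+k{\bf v}+h{\bf b}$ lie between $0$ and $Ck$.

Second, they are disjoint and lie on the positive half-axis in increasing order. Indeed, the polynomial $q$ has total degree $\sigma$, and its coefficient of $k^{\sigma-1}h$ is $\ell({\bf b})=0$. Every monomial $k^{i}h^{j}$ of $q$ other than $k^{\sigma}$ and $k^{\sigma-1}$ therefore has $i\leq\sigma-2$ and $j\leq\sigma-i$. So, uniformly on the cluster,
\begin{equation}
q(k,h)=ck^{\sigma}+c'k^{\sigma-1}+O(k^{\sigma-4/3})
\label{clus}
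\end{equation}
for a constant $c'$. The main terms for consecutive $k$ differ by $\sigma ck^{\sigma-1}(1+o(1))$, which dominates the error.

Third, the $k$-th cluster has at least $k^{1/4}$ distinct members. The polynomial $k\mapsto(\partial q/\partial h)(k,0)$ is non-zero at $k=0$ by Eq.(\ref{dir}), and hence also for all large $k$. For such $k$ the polynomial $h\mapsto q(k,h)$ is not constant, so it takes each value at most $\sigma$ times. This gives at least $k^{1/3}/\sigma\geq k^{1/4}$ members.

Select exactly $\lfloor k^{1/4}\rfloor$ distinct members from each of these clusters, and list all the selected integers as $x_{1}<x_{2}<\cdots$. If $x_{j}$ belongs to the $k$-th cluster, then counting and Eq.(\ref{clus}) give
\begin{equation}
j=\frac{4}{5}k^{5/4}+O(k),\qquad x_{j}=ck^{\sigma}\left(1+O(1/k)\right).
\label{count}
\end{equation}
Thus Eq.(\ref{reg}) holds with $\beta=4\sigma/5\geq12/5$ and $A=c\,(5/4)^{\beta}$. The mass of $W$ at $x_{j}$ is at least $\exp(-Cj^{4/5}\log j)$ for large $j$, whereas $1/|F'(x_{j})|$ decays exponentially in $j$ by Eq.(\ref{cot}). Consequently $1/|F'(x_{j})|\leq C\,W(\{x_{j}\})$ for all $j$. For all small real $\varepsilon$,
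\begin{equation}
W_{\varepsilon}=W+\varepsilon\sum_{j=1}^{\infty}\frac{\delta(x-x_{j})}{F'(x_{j})}
\label{fam}
\end{equation}
is then a positive comb with the same support as $W$. By Eq.(\ref{null}) it has the same moments. This completes the proof of Theorem 2.

The only case of Theorem 1 still to be treated is that of $m\geq2$ modes, all balanced, with $\sigma\geq3$. There $X=P({\bf K})$, where $P({\bf k})=\prod_\nu p_{\nu}(k_{\nu})$ has integer coefficients and is non-negative on $\mathbb{N}^{m}$. Its leading part $\prod_\nu k_{\nu}^{s_{\nu}}$ is not a multiple of a power of a linear form. So Theorem 2 gives indeterminacy, and Theorem 1 is proved.\finis

{\em Hankel minors.} For Theorem 3 we use the production-matrix method of P\'{e}tr\'{e}olle, Sokal and Zhu \cite[Section 9]{psz}. The conclusion is known for the Bell, Lah and Laguerre polynomials, and for wide classes with exponential generating function $H(\lambda)e^{tR(\lambda)}$ \cite{pet,deb,zhu}. In those classes the $n$-th polynomial has degree at most $n$, while $B_{w}(n,t)$ has degree $ns$. The additional observation needed here is that a displacement of the boson operators turns every monomial into a product of bidiagonal matrices.

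Let $\widetilde{w}$ be obtained from $w$ by the substitutions $\ad\to t+y$ and $a\to1+d/dy$. Let $M$ be its matrix in the basis $1,y,y^{2},\ldots$. By Eq.(\ref{def}), $e^{-x}w^{n}e^{x}=x^{nd}B_{w}(n,x)$. Conjugation by $e^{x}$ replaces $d/dx$ by $1+d/dx$. Putting $x=t+y$ and evaluating at $y=0$, we find
\begin{equation}
(M^{n})_{00}=t^{nd}B_{w}(n,t).
\label{prod}
\end{equation}

Call a matrix {\em totally positive} if all its minors lie in $\mathbb{N}[t]$. The matrices of $t+y$ and $1+d/dy$ are bidiagonal with entries in $\mathbb{N}[t]$. They are totally positive, since each non-zero minor of a bidiagonal matrix is a product of entries. By the Cauchy--Binet formula, the banded matrix $M$ is totally positive too.

Put $U_{ik}=(M^{i})_{0k}$ and $V_{kj}=(M^{j})_{k0}$, and let $U^{(J)}$ consist of the first $J$ rows of $U$. With ${\bf e}=(1,0,0,\ldots)$ we have $U^{(1)}={\bf e}$ and
\begin{equation}
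U^{(J+1)}=\left(\begin{array}{cc}1&0\\0&U^{(J)}\end{array}\right)\left(\begin{array}{c}{\bf e}\\M\end{array}\right).
\end{equation}
Each minor of the last factor is $0$, $1$ or a minor of $M$. By induction $U$ is totally positive, and the same argument for the transpose of $M$ shows that $V$ is. Hence so is $UV$; all sums involved are finite because $M$ is banded. By Eq.(\ref{prod}), $(UV)_{ij}=t^{id}\,B_{w}(i+j,t)\,t^{jd}$. The outer factors only multiply each minor by a power of $t$, and Theorem 3 follows.\finis

We have not treated polynomials with general real coefficients in Theorem 2, nor several modes in Theorem 3.

We end with an example which involves only the ordinary Bell numbers. The monomials $N_{1}^{3}$ and $N_{1}N_{2}N_{3}$ give, at $t_{\nu}=1$, the sequences $B(3n)$ and $B(n)^{3}$, and $B(3n)\geq B(n)^{3}$ by Jensen's inequality. By Theorem 1 the larger sequence is determinate and the smaller is not. Lin and Stoyanov \cite[Section 2]{ls} asked whether a power of a non-negative random variable and the product of as many independent copies share the same determinacy property, and proved that they do for generalised gamma and half-logistic variables. The Poisson distribution shows that in general they do not.

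The other combs for $B(n)^{3}$ are explicit. Take the lattice points $(k+h,k-h,k)$, and put
\begin{equation}
\fl \Lambda=\left\{k(k^{2}-h^{2}):\ k\geq1,\ 0\leq h<\lfloor k^{1/4}\rfloor\right\},\qquad F(\zeta)=\prod_{x\in\Lambda}\left(1-\frac{\zeta}{x}\right).
\end{equation}
These integers are distinct, since $(k-1)^{3}<k(k^{2}-h^{2})\leq k^{3}$, and they satisfy Eq.(\ref{count}) with $c=1$ and $\sigma=3$. We obtain a one-parameter family of Dobi\'{n}ski formulas
\begin{equation}
B(n)^{3}=\frac{1}{e^{3}}\sum_{k_{1},k_{2},k_{3}=0}^{\infty}\frac{(k_{1}k_{2}k_{3})^{n}}{k_{1}!\,k_{2}!\,k_{3}!}+\varepsilon\sum_{x\in\Lambda}\frac{x^{n}}{F'(x)},\qquad n=0,1,\ldots,
\end{equation}
in which, for small $|\varepsilon|$, every non-negative integer carries a positive total weight.

\end{document}
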